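\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.775]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\e{\varepsilon}
\def\J{\mathcal J_{RI}}
\def\I{\mathcal I}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\Hl{\underline{\mathcal H}}
\def\Hu{\overline{\mathcal H}}
\def\X{\mathcal X}
\def\L{\mathcal L}
\def\var{\operatorname{Var}}
\def\st{\mathsf t}
\def\sx{\mathsf x}
\def\sw{\mathsf w}

\title[The combined large-deviation and rate-independent limit]{The combined large-deviation and rate-independent limit of a lattice jump process}
\author{Claude}
\date{Autonomous unpublished manuscript}

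\begin{document}

\begin{abstract}
Bonaschi and Peletier conjectured that a jump process with Kramers rates satisfies a large-deviations principle when the lattice spacing $1/n$ and the temperature $1/\beta_n$ vanish together, the rate function being the energy-dissipation functional of a rate-independent system. We determine when this is true, in every dimension. The upper bound always holds. For all but countably many values of the yield threshold the lower bound holds in a topology of completed graphs, with no relation between $n$ and $\beta_n$. In the weak topology of $BV$, and for any given threshold, the conjecture holds for all smooth energies if and only if $\beta_n=o(n^2\log n)$ in one dimension, and $\beta_n=o(n\log n)$ in higher dimensions. The proofs rest on an equivalence between the large-deviations principle and the $\Gamma$-convergence of an explicit lattice functional.
\end{abstract}

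\maketitle

\section{Introduction}

\subsection{Noise and rate-independence}
A rate-independent system responds to the history of its loading, and not to the speed at which the loading is applied. If the energy is not convex the state may have to jump, and the model must say when and where. The \emph{$BV$ solutions} of Mielke, Rossi and Savar\'e~\cite{MRS} give one answer, obtained by vanishing viscosity.

Bonaschi and Peletier~\cite{BP} derived the same solutions from thermal noise. They consider a jump process on $n^{-1}\Z$ at inverse temperature $\beta$, and take two limits in succession. For fixed $\beta$ and $n\to\infty$ the process satisfies a classical large-deviations principle~\cite{FW}. As $\beta\to\infty$ the rate function, divided by $\beta$, Mosco-converges to a functional $\J$ whose zeros are the $BV$ solutions \cite[Th.~4.2]{BP}. Bonaschi and Rossi~\cite{BR} extended this Mosco-convergence to every finite dimension.

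An iterated limit does not say how large $n$ has to be in terms of $\beta$. In \cite[Sec.~5]{BP} it is conjectured that a large-deviations principle with rate function $\J$ holds when both limits are taken at once, and it is noted that the Feng--Kurtz method~\cite{FK} does not appear to cover this case. The conjecture leaves the topology and the range of $\beta=\beta_n$ unspecified, and we know of no earlier result on it. We therefore ask:
\begin{quote}
\emph{For which energies, and for which sequences $\beta_n\to\infty$, is $\J$ the rate function of the process?}
\end{quote}

\subsection{The model}
Fix $d\ge1$ and $T>0$, and let $V=\{\pm e_1,\dots,\pm e_d\}$. Throughout, $|\cdot|$ is the $\ell^1$ norm and $\nabla$ acts on $x$. The energy satisfies
\begin{equation}\label{E}
E\in C^1(\R^d\times[0,T]),\qquad E\ge0,\qquad \partial_tE\le c_0(1+E+|x|).
\end{equation}
This follows from the hypotheses of \cite{BP}, where $\nabla E$ is bounded and Lipschitz in $t$, and, after adding a constant, from those of~\cite{BR}.

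The process $X^n$ starts at the origin and jumps from $x$ to $x+v/n$, for $v\in V$, at rate $n\,r^n_v(x,t)$. We write
\[
r^n_v=\alpha_ne^{-\beta_n v\cdot\nabla E},\qquad R_n=\sum_{v\in V}r^n_v,\qquad G=|\nabla E|_\infty .
\]
Given a threshold $A>0$, we call $(\alpha_n,\beta_n)$ \emph{admissible} if
\[
\beta_n\to\infty\qquad\text{and}\qquad \beta_n^{-1}\log\alpha_n\to-A .
\]
We always assume admissibility, and that $\beta_n>1$. The choice $\alpha_n=e^{-\beta_nA}$ made in~\cite{BP} will be called the \emph{Arrhenius scaling}. All large-deviations statements have speed $n\beta_n$.

\subsection{Heuristics}
A trajectory pays for jumping and for waiting. A jump in direction $v$ competes with the fastest available jump, and also with the passage of time. Its probability is roughly $e^{-\beta_nc_v}$, where
\begin{equation}\label{cv}
c_v=(A\vee G)+v\cdot\nabla E\ \ge0 .
\end{equation}
The sum of these costs gives the finite part of $\J$.

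Waiting at $x$ for a time $dt$ has probability $e^{-nR_n\,dt}$. At speed $n\beta_n$ this is free if $R_n\ll\beta_n$ and forbidden if $R_n\gg\beta_n$. In the Arrhenius scaling the process can thus rest where $G$ exceeds $A$ by less than about $\beta_n^{-1}\log\beta_n$. This suggests the stability constraint $G\le A$. However, the process can only rest at lattice sites. If the stable set is thin, rounding to the lattice raises $G$ by an amount such as $1/n$ or $1/n^2$, and this must fit within the tolerance $\beta_n^{-1}\log\beta_n$.

\subsection{Parametrized curves, fluxes, and $\Gamma$-convergence}
The Skorokhod $J_1$ topology is unsuitable here: $X^n$ has jumps of size $1/n$, while $\J$ is finite on discontinuous functions. We record instead the number of jumps in each direction, and parametrize the resulting graph by arclength.

The ingredients of this setup are known. Arclength parametrization of rate-independent evolutions goes back to \cite{EM} and is developed in~\cite{MRS}. Spaces of graphs that keep the path followed during a jump appear in \cite[Ch.~15]{Whitt} and~\cite{Bakhtin}. Large deviations of fluxes are studied in~\cite{PR}, and the general relation between large deviations and $\Gamma$-convergence in~\cite{Mariani}. Direct estimates on the number and type of jumps are used in~\cite{AAPR}, for rates that converge as $n\to\infty$.

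In our case the rates are exponentially large in some regions and exponentially small in others. The main tool is a way of randomizing the jump times of a given lattice path that raises the total hazard by at most one unit per jump (Lemma~\ref{lem:retime}). It works however large $\beta_n$ is.

\subsection{Results}
We describe the results informally and point to the precise versions.

\begin{statement}[Large deviations]
The parametrized graph of $X^n$ satisfies a large-deviations principle if and only if the waiting cost $\beta_n^{-1}\int_0^TR_n\,dt$, restricted to lattice paths, $\Gamma$-converges. The rate function is the jump cost plus this $\Gamma$-limit.
\end{statement}

This is Theorem~\ref{thm:exact}. It reduces the conjecture to a deterministic question.

\begin{statement}[Arbitrary temperatures]
The conjectured upper bound always holds. For every energy there is a countable set of exceptional thresholds outside which the lower bound holds for every admissible sequence. Here the topology is that of graphs, together with convergence at countably many prescribed times. The exceptional thresholds are exactly the local minimum values of the maximal force along a curve.
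\end{statement}

This is Theorem~\ref{thm:generic}. In the weak topology of $BV$, which is used in~\cite{BP} and sees all times at once, the speed of $\beta_n$ matters.

\begin{statement}[Sharp ranges]
Fix any $A>0$ and take the Arrhenius scaling. The conjecture holds in the weak topology of $BV$ for all energies in a class on the left if and only if the condition on the right is satisfied:
\begin{center}
\begin{tabular}{ll}
$\nabla E$ locally H\"older of exponent $p\in(0,1]$, any $d$ & $\beta_n=o(n^p\log n)$,\\
$E\in C^3$ or $E\in C^\infty$, $d=1$ & $\beta_n=o(n^2\log n)$,\\
$E\in C^\infty$, $d\ge2$ & $\beta_n=o(n\log n)$.
\end{tabular}
\end{center}
For each energy it holds if $\beta_n$ grows slowly enough, but no sequence $\beta_n$ works for all $C^1$ energies. It holds for every $\beta_n$ if $E\in C^2$ and $\nabla^2E$ is invertible on $\{G=A\}$.
\end{statement}

The positive assertions are Theorem~\ref{thm:ranges}, and the negative ones are Theorem~\ref{thm:sharp}. In particular, the conjecture is false if it is read without any restriction.

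\subsection{Outline}
Section~\ref{sec:setup} introduces the spaces and functionals. Section~\ref{sec:combined} contains all the probabilistic estimates. In Section~\ref{sec:RI} we identify the rate function with $\J$, and in Section~\ref{sec:sharp} we construct the counterexamples. Section~\ref{sec:discussion} is a short discussion.

\section{Curves \& Large Deviations}\label{sec:setup}

\subsection{The rate-independent functional}
Functions in $BV=BV([0,T];\R^d)$ are defined at every point, and we set $x(0_-)=x(0)$ and $x(T_+)=x(T)$. Let $J_x$ be the set of discontinuities of $x$. Let $\nu_x(t)$ be the continuous part of $\var(x,[0,t])$, that is, the variation minus the sizes of all left and right jumps in $[0,t]$. Define
\begin{align*}
\Delta_t(a,b)&=\inf\Bigl\{\int_0^1\bigl(A\vee G(\theta,t)\bigr)|\dot\theta|\,ds:\ \theta\in AC([0,1];\R^d),\ \theta(0)=a,\ \theta(1)=b\Bigr\},\\
\D(x)&=A\,\nu_x(T)+\sum_{t\in J_x}\bigl[\Delta_t(x(t_-),x(t))+\Delta_t(x(t),x(t_+))\bigr].
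\end{align*}
If $x(0)=0$ and $G(x(t),t)\le A$ for a.e.\ $t$, put
\[
\J(x)=\D(x)+E(x(T),T)-E(0,0)-\int_0^T\partial_tE(x(t),t)\,dt,
\]
and otherwise put $\J(x)=\infty$. This is the functional of \cite{BP,BR} with the initial condition included. Its zeros are the $BV$ solutions starting at the origin.

A subset of $BV$ is \emph{weakly open} if its intersection with each set $\{\var\le K\}$ is relatively open for pointwise convergence. The convergent sequences are those that converge pointwise with bounded variation, as in~\cite{BP}. For $D\subset[0,T]$ we also use the topology $\tau_D$ generated by the $L^1$ distance and the evaluations $x\mapsto x(t)$, $t\in D$. It is coarser than the weak topology, because for a partition $(u_j)$ of mesh $\delta$
\[
\|x-x'\|_{L^1}\le T\max_j|x(u_j)-x'(u_j)|+\delta\var(x-x',[0,T]).
\]

\subsection{Large deviations}
Random elements $Y^n$ of a topological space satisfy the \emph{upper bound}, respectively the \emph{lower bound}, with a function $J$ if
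\[
\limsup_{n\to\infty}\frac{\log\P(Y^n\in F)}{n\beta_n}\le-\inf_FJ,\qquad\text{respectively}\qquad
\liminf_{n\to\infty}\frac{\log\P(Y^n\in O)}{n\beta_n}\ge-\inf_OJ,
\]
for all closed $F$ and all open $O$. Some of our spaces are not metrizable, so we use outer probability in the first bound and inner probability in the second. We speak of a \emph{large-deviations principle} (LDP) if both bounds hold and $J$ is lower semicontinuous with compact sublevel sets. Each bound passes to continuous images, with $J$ replaced by its infimum over fibres. This is the contraction principle~\cite{DZ}.

Under \eqref{E} alone, $X^n$ might explode. All events concerning the whole trajectory are understood to include non-explosion. By \eqref{tight} below, explosion is superexponentially unlikely.

\subsection{Parametrized curves}
Let $\X$ be the set of maps $\gamma=(\st,\sw):[0,\infty)\to[0,T]\times[0,\infty)^V$ with non-decreasing components such that, for some finite $S=S(\gamma)$,
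\[
|\gamma(s)|=s\wedge S\quad\text{for all }s,\qquad \st(S)=T .
\]
Such maps are $1$-Lipschitz, and we give $\X$ the uniform distance. Any Lipschitz curve with non-decreasing components that runs from $0$ to $\{\st=T\}$ becomes an element of $\X$ when it is reparametrized by $\st+|\sw|$. We call this \emph{normalizing}.

The component $\sw_v$ is the flux in direction $v$, and the position is $\sx=\sum_v\sw_vv$. For all but countably many $t$ there is a unique $s\le S$ with $\st(s)=t$, and we set $x_\gamma(t)=\sx(s)$. The \emph{jump cost} and the \emph{maximal force} are
\[
\C(\gamma)=\sum_{v\in V}\int_0^Sc_v(\sx,\st)\,\dot\sw_v\,ds,\qquad
\Phi(\gamma)=\operatorname*{ess\,sup}_{t\in[0,T]}G(x_\gamma(t),t).
\]
Note that $\Phi$ does not depend on $A$. We set
\[
\I(\gamma)=\C(\gamma)\quad\text{if }\Phi(\gamma)\le A,\qquad \I(\gamma)=\infty\quad\text{otherwise}.
\]
By \eqref{cv} and the chain rule,
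\begin{equation}\label{chain}
\C(\gamma)=\int_0^S\bigl(A\vee G(\sx,\st)\bigr)|\dot\sw|\,ds+E(\sx(S),T)-E(0,0)-\int_0^T\partial_tE(x_\gamma(t),t)\,dt .
\end{equation}

A curve does not determine the position at a jump time, so we add marks. Let $\{0,T\}\subset D\subset[0,T]$. The space $\X_D$ consists of the pairs $z=(\gamma,\sigma)$ with $\gamma\in\X$ and $\sigma:D\to[0,S]$ such that
\[
\st(\sigma(t))=t\quad(t\in D),\qquad \sigma(0)=0,\qquad\sigma(T)=S.
\]
It carries the product topology, and $\X_{\{0,T\}}=\X$. A \emph{basic neighbourhood} of $z$ has the form
\[
U(z;D',\delta)=\bigl\{z':\ \|\gamma'-\gamma\|_\infty<\delta,\ \ |\sigma'(t)-\sigma(t)|<\delta\text{ for }t\in D'\bigr\},
\]
with $D'\subset D$ finite and $0,T\in D'$. Functions of $\gamma$ are also regarded as functions of $z$.

\begin{lemma}\label{lem:curves}
\begin{enumerate}
\item[(i)] $S$ is continuous and $\{S\le K\}$ is compact in $\X_D$. If $D$ is countable, $\X_D$ has a countable base.
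\item[(ii)] If every point of $\gamma$ is within $\e$ of a point of $\gamma'$, and the end points are within $\e$ of each other, then $\|\gamma-\gamma'\|_\infty\le2\e$.
\item[(iii)] The map $\gamma\mapsto x_\gamma\in L^1$ is continuous. The functions $\Phi$ and
\[
m_b(\gamma)=\operatorname{Leb}\{t:G(x_\gamma(t),t)>b\},\qquad b\in\R,
\]
are lower semicontinuous.
\item[(iv)] $\C$ is continuous, and $S\le c_1(1+\C)$ for a constant $c_1$.
\end{enumerate}
In particular $\I$ is lower semicontinuous with compact sublevel sets.
\end{lemma}

\begin{proof}
(i) We have $|S-S'|\le\|\gamma-\gamma'\|_\infty$, and the constraints defining $\X_D$ are closed. Compactness follows from the theorems of Arzel\`a--Ascoli and Tychonoff. For countable $D$ the space is then metrizable and $\sigma$-compact.

(ii) If $s\le S$, $s'\le S'$ and $|\gamma(s)-\gamma'(s')|\le\e$, then $|s-s'|\le\e$, and so $|\gamma(s)-\gamma'(s)|\le2\e$. For $s>S$ use the end points and $|S-S'|\le\e$.

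(iii) Let $\gamma_k\to\gamma$, and let $t$ have a unique preimage $s\le S$ under $\st$. Any $s_k\le S_k$ with $\st_k(s_k)=t$ converge to $s$. Hence $x_{\gamma_k}\to x_\gamma$ a.e.\ and boundedly. By Fatou's lemma $m_b$ is lower semicontinuous, and $\{\Phi>b\}=\{m_b>0\}$.

(iv) If $\gamma_k\to\gamma$, then $c_v(\sx_k,\st_k)$ converges uniformly and $\dot\sw_k$ converges weakly-$*$ in $L^\infty$. This gives continuity. Next let $u=1+E(\sx,\st)+A|\sw|$. Since $|\sx|\le|\sw|$, condition \eqref{E} gives
\[
\dot u=\sum_v(A+v\cdot\nabla E)\dot\sw_v+\partial_tE\;\dot\st\ \le\ \sum_vc_v\dot\sw_v+c\,u\,\dot\st,\qquad c=c_0(1\vee A^{-1}).
\]
By Gronwall's lemma, $A(S-T)\le u(S)\le e^{cT}(u(0)+\C)$.
\end{proof}

\subsection{Lattice paths}
A \emph{lattice path} is a finite list of times $0\le t_1\le\dots\le t_N\le T$ and directions $v_1,\dots,v_N\in V$. Equal times are allowed. We put $y_k=n^{-1}(v_1+\dots+v_k)$, $t_0=0$ and $t_{N+1}=T$. The curve of the path is the staircase in $\X$ that raises $\st$ to $t_1$, then raises $\sw_{v_1}$ by $1/n$, then raises $\st$ to $t_2$, and so on. It has $S=T+N/n$, and $x_\gamma=y_k$ on $(t_k,t_{k+1})$. Let $\L_n\subset\X_D$ be the set of all such staircases, with arbitrary marks.

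The trajectory of $X^n$ defines a random element $Z^n\in\L_n$, with $\sigma(t)=t+N^n_t/n$, where $N^n_t$ is the number of jumps in $[0,t]$.

\subsection{From curves to $BV$ functions}
For $z\in\X_{[0,T]}$ define $\pi(z)\in BV$ by $\pi(z)(t)=\sx(\sigma(t))$. Then $\pi(Z^n)=X^n$. The next lemma is a form of the correspondence between parametrized and $BV$ solutions in~\cite{MRS}.

\begin{lemma}\label{lem:proj}
The map $\pi$ is continuous for the weak topology, and
\[
\J(x)=\inf\{\I(z):\pi(z)=x\}.
\]
Hence $\J$ has weakly compact sublevel sets. If $Z^n$ satisfies the upper or lower bound with $\I$ in $\X_D$, then $X^n$ satisfies the same bound with $\J$ in the topology $\tau_D$, and in the weak topology if $D=[0,T]$.
\end{lemma}

\begin{proof}
Each map $z\mapsto\pi(z)(t)$ is continuous and $\var\pi(z)\le S$, so $\pi$ is weakly continuous. Since $\pi(z)=x_\gamma$ a.e., the $L^1$ class of $\pi(z)$ and its values on $D$ depend continuously on the restriction of $z$ to $\X_D$. The last two assertions therefore follow from the formula for $\J$ by contraction.

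Both sides of that formula are infinite unless $x(0)=0$ and $G(x(t),t)\le A$ a.e., which we now assume. By \eqref{chain} we must show that $\int(A\vee G)|\dot\sw|\,ds$ has infimum $\D(x)$ over $\pi^{-1}(x)$.

\medskip
\emph{Estimate from below.} Let $\pi(z)=x$, and write $\{s\le S:\st(s)=t\}=[s_-(t),s_+(t)]$. This interval contains $\sigma(t)$, and $\sx(s_\pm(t))=x(t_\pm)$. As $|\dot\sx|\le|\dot\sw|$, it contributes at least $\Delta_t(x(t_-),x(t))+\Delta_t(x(t),x(t_+))$ to the integral. For $t<t'$, the interval $[s_+(t),s_-(t')]$ contributes at least $A(\nu_x(t')-\nu_x(t))$. Sum these bounds along a finite partition of $[0,T]$, and let the partition points exhaust $J_x$.

\medskip
\emph{Estimate from above.} For $t\in J_x$ choose paths from $x(t_-)$ to $x(t)$ and from $x(t)$ to $x(t_+)$, parametrized by $\ell^1$ arclength, whose total cost exceeds the sum in $\D(x)$ by at most $\e$. Their lengths $\ell^-_t$ and $\ell^+_t$ are summable because $A>0$. We take $\ell_t^\pm=0$ when the corresponding jump vanishes. Put
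\[
\sigma(t)=t+\nu_x(t)+\sum_{t'<t}(\ell^-_{t'}+\ell^+_{t'})+\ell^-_t .
\]
The intervals $P_t=[\sigma(t)-\ell_t^-,\sigma(t)+\ell_t^+]$, $t\in[0,T]$, partition $[0,\sigma(T)]$. On $P_t$ let $\st=t$ and let $\sx$ follow the two chosen paths, so that $\sx(\sigma(t))=x(t)$. Then $(\st,\sx)$ is $1$-Lipschitz. With $\sw_v(s)=\int_0^s(v\cdot\dot\sx)_+$ we have $|\dot\sw|=|\dot\sx|\le1-\dot\st$.

The union of the $P_t$ with $t\notin J_x$ has measure $T+\nu_x(T)$, and $\dot\st$ has integral $T$ over it. On this set $G(\sx,\st)\le A$, by continuity of $x$ at $t$. So the set contributes at most $A\nu_x(T)$, and the whole integral is at most $\D(x)+\e$. Normalizing the curve, and transporting the marks, changes neither the integral nor the projection.
\end{proof}

\section{The Combined Limit}\label{sec:combined}

\subsection{The main result}
Define the \emph{waiting cost} on $\X_D$ by
\[
\H_n(z)=\frac1{\beta_n}\int_0^TR_n(x_\gamma(t),t)\,dt\quad\text{if }z\in\L_n,\qquad \H_n(z)=\infty\quad\text{otherwise}.
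\]
Its lower and upper $\Gamma$-limits are the lower semicontinuous functions
\[
\Hl(z)=\sup_{U}\liminf_{n\to\infty}\inf_U\H_n,\qquad \Hu(z)=\sup_{U}\limsup_{n\to\infty}\inf_U\H_n,
\]
where $U$ runs through the neighbourhoods of $z$.

\begin{theorem}[Large deviations in the combined limit]\label{thm:exact}
Let $E$ satisfy \eqref{E}, let $(\alpha_n,\beta_n)$ be admissible, and let $\{0,T\}\subset D\subset[0,T]$.
\begin{enumerate}
\item[(a)] In $\X_D$, $Z^n$ satisfies the upper bound with $\C+\Hl$ and the lower bound with $\C+\Hu$. Both functions have compact sublevel sets.
\item[(b)] $Z^n$ satisfies an LDP if and only if $\Hl=\Hu$. The rate function is then $\C+\Hl$.
\item[(c)] The same holds along any subsequence. If $D$ is countable, every subsequence has a further subsequence that satisfies an LDP.
\end{enumerate}
\end{theorem}

The proof starts from the law of the trajectory. The probability that $X^n$ makes exactly the jumps $v_1,\dots,v_N$ has, with respect to the jump times $t_1<\dots<t_N$, the density
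\begin{equation}\label{density}
p=\prod_{k=1}^Nn\,r^n_{v_k}(y_{k-1},t_k)\cdot\exp\Bigl(-n\sum_{k=0}^N\int_{t_k}^{t_{k+1}}R_n(y_k,t)\,dt\Bigr).
\end{equation}
The last factor equals $e^{-n\beta_n\H_n}$. By admissibility, locally uniformly in $(x,t)$,
\begin{equation}\label{rates}
\beta_n^{-1}\log r_v^n\to-A-v\cdot\nabla E,\qquad\text{and hence}\qquad\beta_n^{-1}\log(R_n+\beta_n)\to(G-A)_+ .
\end{equation}
The difference of the two limits is $-c_v$. Let $\bar c_k$ be the average of $c_{v_k}(\cdot,t_k)$ over the segment $[y_{k-1},y_k]$, so that $\C=n^{-1}\sum_k\bar c_k$. By \eqref{rates} and uniform continuity, for each $K$ there is a sequence $\e_n\to0$ such that
\begin{equation}\label{ratio}
\Bigl|\frac1{\beta_n}\log\frac{r^n_{v_k}(y_{k-1},\tau)}{R_n(y',\tau)+\beta_n}+\bar c_k\Bigr|\le\e_n
\end{equation}
for all lattice paths with $N\le Kn$, all $k$, all $y'\in\{y_{k-1},y_k\}$, and all $\tau\in[0,T]$ with $|\tau-t_k|\le K/\beta_n$.

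\subsection{Proof of exponential tightness and the upper estimate}
We compare $X^n$ with the process that jumps in every direction at rate
\[
n\,\frac{R_n+\beta_n}{2d\beta_n}.
\]
Its total rate is $n(R_n/\beta_n+1)$. Let $\tilde p$ be its density, written as in \eqref{density}. For $N\le Kn$, estimate \eqref{ratio} gives
\[
\frac p{\tilde p}\le\exp\Bigl(-n\beta_n\bigl[\C+(1-\beta_n^{-1})\H_n-\delta_n\bigr]\Bigr),\qquad
\delta_n=K\e_n+\frac{K\log(2d\beta_n)+T}{\beta_n}\to0 .
\]
The total mass of $\tilde p$ is at most one. Therefore, for every $B\subset\{S\le T+K\}$,
\begin{equation}\label{upper}
\P(Z^n\in B)\le\exp\Bigl(-n\beta_n\Bigl[\inf_B\bigl(\C+(1-\beta_n^{-1})\H_n\bigr)-\delta_n\Bigr]\Bigr).
\end{equation}

Now make the same comparison for the densities of the first $M=\lceil Kn\rceil$ jumps. The time integrals then stop at $t_M$, and the ratio of the exponential factors is at most $e^{nT}$. The lattice path formed by these $M$ jumps has $S\ge K$, so its jump cost is at least $K/c_1-1$ by Lemma~\ref{lem:curves}(iv). Thus
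\begin{equation}\label{tight}
\limsup_{n\to\infty}\frac1{n\beta_n}\log\P\bigl(X^n\text{ makes at least }Kn\text{ jumps in }[0,T]\bigr)\le1-\frac K{c_1}.
\end{equation}

\subsection{Proof of the lower estimate}
We show that for every $z$, $D'$ and $\delta$, with $U=U(z;D',\delta)$ and $U'=U(z;D',\delta/2)$,
\begin{equation}\label{lower}
\P(Z^n\in U)\ge\exp\Bigl(-n\beta_n\Bigl[\inf_{U'}(\C+\H_n)+o(1)\Bigr]\Bigr).
\end{equation}
To do so we spread out the jump times of a given lattice path. Moving them by a fixed small amount is not safe, since the process might then wait at a site with an enormous jump rate. The following lemma moves each time by an amount adapted to the current rate.

\begin{lemma}\label{lem:retime}
Let $a=t_0\le t_1\le\dots\le t_{N+1}=b$, and let $h>0$ satisfy $2Nh<b-a$. Let $\lambda_0,\dots,\lambda_N\ge0$ be continuous on $[a,b]$, and put $\Lambda_k=\lambda_k+1/h$. There is a probability density $\rho$ on $\{a<\tau_1<\dots<\tau_N<b\}$ such that, wherever $\rho(\tau)>0$,
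\begin{enumerate}
\item[(i)] $|\tau_k-t_k|\le Nh$ for all $k$;
\item[(ii)] $\rho(\tau)=\prod_{k=1}^N\Lambda_{j_k}(\tau_k)$, with $j_k\in\{k-1,k\}$;
\item[(iii)] with $\tau_0=a$ and $\tau_{N+1}=b$,
\[
\sum_{k=0}^N\int_{\tau_k}^{\tau_{k+1}}\lambda_k\,dt\le N+\sum_{k=0}^N\int_{t_k}^{t_{k+1}}\lambda_k\,dt .
\]
\end{enumerate}
\end{lemma}

We postpone its proof to the end of the section.

\medskip
\emph{Choice of the jump times.} Let $z'=(\gamma',\sigma')\in U'\cap\L_n$ have jumps $(t_k,v_k)_{k\le N}$. Then $N\le Kn$ with $K=S(z)+\delta$. Write $D'=\{0=u_0<\dots<u_m=T\}$ and
\[
k_j=\lfloor n(\sigma'(u_j)-u_j)\rfloor .
\]
This is the number of jumps completed at the parameter value $\sigma'(u_j)$. So $k_0=0$, $k_m=N$, and the jumps with $k_{j-1}<k\le k_j$ have $t_k\in[u_{j-1},u_j]$.

Apply Lemma~\ref{lem:retime} to these jumps on each $[u_{j-1},u_j]$, with
\[
h=\frac1{n\beta_n},\qquad\lambda_k=nR_n(y_k,\cdot),\qquad\Lambda_k=n\bigl(R_n(y_k,\cdot)+\beta_n\bigr).
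\]
Since $Nh\le K/\beta_n$, the lemma applies for all large $n$, uniformly in $z'$. Let $\rho$ be the product of the $m$ densities.

\medskip
\emph{Location.} Suppose that $X^n$ makes exactly the jumps $v_1,\dots,v_N$, at times $\tau$ with $\rho(\tau)>0$. By property (i) and Lemma~\ref{lem:curves}(ii), its curve is within $2K/\beta_n$ of $\gamma'$. Its mark at $u_j$ is $u_j+k_j/n$, which is within $1/n$ of $\sigma'(u_j)$. Hence $Z^n\in U$ if $n$ is large.

\medskip
\emph{Probability.} By \eqref{ratio},
\[
n\,r^n_{v_k}(y_{k-1},\tau_k)\ge e^{-\beta_n(\bar c_k+\e_n)}\Lambda_{j}(\tau_k)\qquad\text{for both }j=k-1\text{ and }j=k.
\]
Insert this in \eqref{density}, and use properties (ii) and (iii). We find
\[
p(\tau)\ge\rho(\tau)\exp\Bigl(-n\beta_n\bigl[\C(z')+\H_n(z')+K\e_n+K/\beta_n\bigr]\Bigr).
\]
Integrating in $\tau$ and optimizing over $z'$ gives \eqref{lower}.

\subsection{Conclusion}
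\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $\ell_n(U)=-(n\beta_n)^{-1}\log\P(Z^n\in U)$. From \eqref{upper}, \eqref{lower} and the continuity of $\C$ we obtain
\begin{equation}\label{local}
\sup_U\liminf_{n\to\infty}\ell_n(U)=\C(z)+\Hl(z),\qquad
\sup_U\limsup_{n\to\infty}\ell_n(U)=\C(z)+\Hu(z),
\end{equation}
where $U$ runs through the basic neighbourhoods of $z$.

The second identity gives the lower bound. For a closed set $F$, cover the compact set $F\cap\{S\le T+K\}$ by finitely many basic neighbourhoods that nearly realize the first identity. Estimate the rest of $F$ by \eqref{tight}, and let $K\to\infty$. This gives the upper bound. The sublevel sets are compact by Lemma~\ref{lem:curves}, and (a) is proved.

Suppose that an LDP holds with rate function $J$. The lower bound and \eqref{local} give $\C+\Hu\le J$. The upper bound gives $\liminf_n\ell_n(U)\ge\inf_{\overline U}J$. Every neighbourhood contains the closure of a smaller one, and $J$ is lower semicontinuous, so $J\le\C+\Hl$. Since $\Hl\le\Hu$, this proves (b).

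All the estimates hold along subsequences. If $D$ is countable, a diagonal argument gives a subsequence along which $\inf_U\H_n$ converges in $[0,\infty]$ for every $U$ in a countable base. Along it $\Hl=\Hu$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retime}]
We delay the early jumps and advance the late ones.

\medskip
\emph{A dividing time.} Put $f_0=a$ and $g_{N+1}=b$, and for $1\le k\le N$ let
\[
f_k=(t_k\vee f_{k-1})+h,\qquad g_k=(t_k\wedge g_{k+1})-h .
\]
By induction $f_k-t_k\le Nh$ and $[t_k,f_k]\subset\bigcup_{j\le k}[f_j-h,f_j]$. So the intervals $[t_k,f_k]$ together cover a set of measure at most $Nh$. The same statements hold for the intervals $[g_k,t_k]$. Choose $c\in(a,b)$ outside all these intervals, and let $q$ be the number of $k\in\{1,\dots,N\}$ with $t_k<c$. Then $f_k<c$ for $k\le q$, and $g_k>c$ for $k>q$.

\medskip
\emph{The density.} For $k=1,\dots,q$ in turn, put $a_k=t_k\vee\tau_{k-1}$, and choose $\tau_k$ with density $\Lambda_{k-1}$ on the interval
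\[
\Bigl\{\tau>a_k:\int_{a_k}^\tau\Lambda_{k-1}\,dt<1\Bigr\}.
\]
This interval has length at most $h$. By induction it lies in $(t_k,f_k)\subset(a,c)$, so the chosen density has total mass one. For $k=N,\dots,q+1$ in turn, put $b_k=t_k\wedge\tau_{k+1}$, and choose $\tau_k$ with density $\Lambda_k$ on
\[
\Bigl\{\tau<b_k:\int_\tau^{b_k}\Lambda_k\,dt<1\Bigr\}\subset(g_k,t_k)\subset(c,b).
\]
The joint density $\rho$ is carried by ordered times and satisfies (i) and (ii).

\medskip
\emph{The waiting cost.} By construction,
\[
[\tau_k,\tau_{k+1}]\subset
\begin{cases}
[t_k,t_{k+1}]\cup[a_{k+1},\tau_{k+1}] & \text{if }k<q,\\
[t_k,t_{k+1}] & \text{if }k=q,\\
[\tau_k,b_k]\cup[t_k,t_{k+1}] & \text{if }k>q.
\end{cases}
\]
On each of the $N$ additional intervals, $\lambda_k\le\Lambda_k$ has integral at most one. This is (iii).
\end{proof}

\section{The Rate-independent Limit}\label{sec:RI}

\subsection{Assumptions and the main results}
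We now decide when the rate function of Theorem~\ref{thm:exact} equals $\I$. Call $A$ \emph{exceptional} for $E$ and $D$ if it is a local minimum value of $\Phi$ on $\X_D$. This means that some $z$ has $\Phi(z)=A$, and $\Phi\ge A$ in a neighbourhood of $z$.

\begin{theorem}[Arbitrary temperatures]\label{thm:generic}
Let $E$ satisfy \eqref{E}, and let $\{0,T\}\subset D\subset[0,T]$.
\begin{enumerate}
\item[(a)] For every $A$ and every admissible sequence, $Z^n$ satisfies the upper bound with $\I$, and $X^n$ satisfies the upper bound with $\J$ in the weak topology. The LDP for $Z^n$ with rate function $\I$ holds if and only if $\Hu=0$ on $\{\Phi\le A\}$.
\item[(b)] If $A$ is not exceptional, then for every admissible sequence $Z^n$ satisfies the LDP in $\X_D$ with rate function $\I$, and $X^n$ satisfies both bounds with $\J$ in $\tau_D$.
\item[(c)] If $A$ is exceptional, then for every $\beta_n\to\infty$ there is an admissible choice of $\alpha_n$ for which this LDP for $Z^n$ fails.
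\item[(d)] If $D$ is countable, at most countably many $A$ are exceptional.
\end{enumerate}
\end{theorem}

The second result concerns the weak topology and any given $A$. Let
\[
\omega_K(\delta)=\sup\bigl\{|G(x,t)-G(x',t)|:\ |x|,|x'|\le K,\ |x-x'|_\infty\le\delta,\ t\in[0,T]\bigr\}.
\]

\begin{theorem}[The LDP in the weak topology of $BV$]\label{thm:ranges}
Let $E$ satisfy \eqref{E}, let $A>0$, and let $(\alpha_n,\beta_n)$ be admissible. Assume one of the following.
\begin{enumerate}
\item[(a)] For every $K$, $\ \alpha_n\beta_n^{-1}\exp\bigl(\beta_n(A+\omega_K(1/n))\bigr)\to0$.
\item[(b)] The scaling is Arrhenius, $\nabla E$ is locally $p$-H\"older in $x$, uniformly in $t$, for some $p\in(0,1]$, and $\beta_n=o(n^p\log n)$.
\item[(c)] The scaling is Arrhenius, $d=1$, $E\in C^3$, and $\beta_n=o(n^2\log n)$.
\item[(d)] $E\in C^2$, and $\nabla^2E$ is invertible at every point where $G=A$.
\end{enumerate}
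Then $Z^n$ satisfies the LDP in $\X_{[0,T]}$ with rate function $\I$, and $X^n$ satisfies the LDP in the weak topology of $BV$ with rate function $\J$.
\end{theorem}

For any $E$ there are $K_n\to\infty$ with $\omega_{K_n}(1/n)\to0$. Hence (a) holds in the Arrhenius scaling whenever $\beta_n\,\omega_{K_n}(1/n)$ is bounded.

\subsection{Rounding and shifting}
Recovery sequences are built from two operations.

\begin{lemma}\label{lem:approx}
Let $z=(\gamma,\sigma)\in\X_D$.
\begin{enumerate}
\item[(i)] There are $z^n\in\L_n$ with $z^n\to z$ and $|x_{\gamma^n}-x_\gamma|_\infty\le1/n$ a.e.
\item[(ii)] If $\xi:\R^d\times[0,T]\to\R^d$ is locally Lipschitz, there are $z^\e\in\X_D$ with $z^\e\to z$ as $\e\downarrow0$ and
\[
x_{\gamma^\e}(t)=x_\gamma(t)+\e\,\xi(x_\gamma(t),t)\quad\text{for a.e. }t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each time a component $\sw_v$ first reaches a positive multiple of $1/n$, say at parameter $s$, record a jump $v$ at time $\st(s)$. Order the jumps by $s$, breaking ties arbitrarily. The resulting staircase $\gamma^n$ passes through $(\st(s),\lfloor n\sw(s)\rfloor/n)$ for every $s$. Put $\sigma^n(t)=t+|\lfloor n\sw(\sigma(t))\rfloor|/n$. Then $z^n\to z$ by Lemma~\ref{lem:curves}(ii). In each coordinate, the error in position is $1/n$ times a difference of two fractional parts.

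(ii) Let $\zeta=\xi(\sx,\st)$ on $[0,S]$. On $[-1,0]$ set $\gamma=0$ and $\zeta(s)=(1+s)\zeta(0)$. The functions $u_v(s)=\int_{-1}^s(v\cdot\dot\zeta)_+$ are Lipschitz and non-decreasing, and $\sum_vu_vv=\zeta$. Let $\gamma^\e$ be the normalization of $(\st,\sw+\e u)$. Put $\sigma^\e(0)=0$, and $\sigma^\e(t)=\sigma(t)+\e|u(\sigma(t))|$ for $t>0$. Convergence again follows from Lemma~\ref{lem:curves}(ii).
\end{proof}

We shall use repeatedly that
\begin{equation}\label{Rn}
\alpha_ne^{\beta_nG}\le R_n\le2d\,\alpha_ne^{\beta_nG},
\end{equation}
and that $\Hu(z)\le\limsup_n\H_n(z^n)$ whenever $z^n\to z$.

\subsection{Proof of Theorem~\ref{thm:generic}}
\emph{Unstable curves.} Let $\Phi(z)>b>A$. By Lemma~\ref{lem:curves}(iii) there is $\mu>0$ such that $m_b\ge\mu$ near $z$. By \eqref{Rn}, on this neighbourhood
\[
\H_n\ge\mu\,\alpha_n\beta_n^{-1}e^{\beta_nb}\to\infty .
\]
So $\Hl=\infty$ on $\{\Phi>A\}$, and $\C+\Hl\ge\I$ everywhere. Part (a) now follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:proj}.

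\medskip
\emph{Strictly stable curves.} Let $\Phi(z)<b<A$, and let $z^n$ be the rounding of $z$. For large $n$ we have $\Phi(z^n)\le b$, so that
\[
\H_n(z^n)\le2dT\alpha_n\beta_n^{-1}e^{\beta_nb}\to0 .
\]
Hence $\Hu=0$ on $\{\Phi<A\}$, and by lower semicontinuity also on the closure of this set. If $A$ is not exceptional, the closure contains $\{\Phi\le A\}$. This proves (b).

\medskip
\emph{Exceptional thresholds.} Let $\Phi(z)=A$, and let $\Phi\ge A$ on a compact neighbourhood $U$ of $z$. For $\eta>0$ the function $m_{A-\eta}$ is positive and lower semicontinuous on $U$, so it has a minimum $\mu(\eta)>0$ there. Let $\eta_n\downarrow0$ so slowly that $\mu(\eta_n)\beta_n^{-1}e^{\beta_n\eta_n}\to\infty$, and take $\alpha_n=e^{-\beta_n(A-2\eta_n)}$. This choice is admissible, and \eqref{Rn} gives $\inf_U\H_n\to\infty$. So $\Hu(z)=\infty$, and (c) follows from (a).

\medskip
\emph{Countability.} The function $\Phi$ does not depend on $A$. Each of its local minimum values equals $\inf_U\Phi$ for some $U$ in a fixed countable base. This proves (d). \qed

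\subsection{Proof of Theorem~\ref{thm:ranges}}
Fix $z\in\X_{[0,T]}$ with $\Phi(z)\le A$, and let $K=S(z)+1$. By Theorem~\ref{thm:generic}(a) and Lemma~\ref{lem:proj} it suffices to show that $\Hu(z)=0$. Note first that
\begin{equation}\label{log}
\beta_n=o(n^p\log n)\quad\Longrightarrow\quad\beta_nn^{-p}=o(\log\beta_n).
\end{equation}
Indeed, for each $n$ either $\beta_nn^{-p}\le1$ or $\log\beta_n\ge p\log n$.

\medskip
\emph{Cases (a) and (b).} For large $n$ the rounding $z^n$ has $\Phi(z^n)\le A+\omega_K(1/n)$. Under (a), inequality \eqref{Rn} gives $\H_n(z^n)\to0$. By \eqref{log}, (b) is a special case of (a).

\medskip
\emph{Case (c).} Before rounding we shift the curve in the direction in which the force decreases. Let $g=G^2=(\partial_xE)^2$ and $\xi=-\partial_xg$, which is of class $C^1$. Let $M\ge1$ bound $|\partial_x^2g|$ on $[-K,K]\times[0,T]$. Take $|x|\le K-1$, and let $\e\le1/(2M)$ and $|\eta|$ be small. With $\xi=\xi(x,t)$, Taylor's formula gives
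\[
g(x+\e\xi+\eta,t)\le g(x,t)-\e\xi^2+|\xi\eta|+M\e^2\xi^2+M\eta^2\le g(x,t)+\frac{\eta^2}\e .
\]
In the last step we used $|\xi\eta|\le\e\xi^2/2+\eta^2/(2\e)$.

Let $z^\e$ be the shift of $z$ by $\e\xi$, and let $z^{\e,n}$ be its rounding. The inequality above, with $|\eta|\le1/n$, shows that $\Phi(z^{\e,n})^2\le A^2+1/(\e n^2)$. By \eqref{Rn} and \eqref{log},
\[
\H_n(z^{\e,n})\le\frac{2T}{\beta_n}\exp\Bigl(\frac{\beta_n}{2A\e n^2}\Bigr)\to0\qquad\text{as }n\to\infty .
\]
So $\Hu(z^\e)=0$ for all small $\e$, and $\Hu(z)=0$ by lower semicontinuity.

\medskip
\emph{Case (d).} Let $Q=\{(x,t):|x|\le K,\ G(x,t)\le A\}$. On the compact set $Q\cap\{G=A\}$ the field $-(\nabla^2E)^{-1}\nabla E$ is continuous. Approximating it by polynomials, we find a smooth $\xi$ with $|\nabla^2E\,\xi+\nabla E|_\infty<A/2$ on a relatively open subset $Q'$ of $Q$ that contains $Q\cap\{G=A\}$. Uniformly on $Q'$,
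\[
\nabla E(x+\e\xi,t)=(1-\e)\nabla E+\e(\nabla^2E\,\xi+\nabla E)+o(\e),
\]
and so $G(x+\e\xi,t)\le A-\e A/2+o(\e)$. On the compact set $Q\setminus Q'$ the maximum of $G$ is less than $A$. Hence $\Phi(z^\e)<A$ for small $\e$. Thus $A$ is not exceptional for $D=[0,T]$, and Theorem~\ref{thm:generic}(b) applies. \qed

\section{Sharpness}\label{sec:sharp}

In this section the scaling is Arrhenius. All energies have the form
\begin{equation}\label{cutoff}
E(x,t)=\chi(x)E_0(x,t)+\text{const},
\end{equation}
where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $\{|x|\le T+3\}$ and the constant makes $E\ge0$. Such energies satisfy \eqref{E}. Except in case (a) below with $p<1$, they also satisfy the stronger conditions of~\cite{BP}.

\begin{theorem}[Failure outside the stated ranges]\label{thm:sharp}
Let $A>0$ and $\beta_n\to\infty$ be given. In each of the following cases there are an energy with the stated regularity, a function $x_*$ with $\J(x_*)=0$, and an $L^1$-neighbourhood $O$ of $x_*$ such that
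\[
\liminf_{n\to\infty}\frac1{n\beta_n}\log\P(X^n\in O)=-\infty .
\]
\begin{enumerate}
\item[(a)] $p\in(0,1]$ and $\beta_n\ne o(n^p\log n)$; here $\nabla E$ is $p$-H\"older.
\item[(b)] $\beta_n\ne o(n^2\log n)$; here $E\in C^\infty$.
\item[(c)] $d\ge2$ and $\beta_n\ne o(n\log n)$; here $E\in C^\infty$.
\item[(d)] $\beta_n$ is arbitrary; here $E\in C^1$ is independent of time.
\end{enumerate}
In particular, the lower bound with $\J$ fails in the weak topology and in every $\tau_D$.
\end{theorem}

\begin{proof}
In all cases we take $O=\{x:\|x-x_*\|_{L^1}<T/8\}$. Every $x\in O$ is within distance $1$ of $x_*$ outside a set of times of measure less than $T/8$. By \eqref{upper} and \eqref{tight} it suffices to find a subsequence along which $\H_n\to\infty$, uniformly over the lattice paths in $O$.

\medskip
\emph{Cases (a)--(c).} Put $p=2$ in case (b) and $p=1$ in case (c). Along a subsequence, $\beta_n\ge\kappa n^p\log n$ for some $\kappa>0$. Since $\beta/\log\beta$ is eventually increasing, for large $n$ in this subsequence
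\[
\beta_n\ge\frac{\kappa}{p+1}\,n^p\log\beta_n .
\]
Let $L=2\cdot4^p(p+1)/\kappa$. In cases (a) and (b) choose
\[
E_0=-Ax_1-L\int_0^{x_1-t}|u|^p\,du,\qquad\text{so that}\quad G=A+L|x_1-t|^p .
\]
In case (c) choose
\[
E_0=-Ax_1+Ax_2+\tfrac L2(x_1+x_2-t)^2,\qquad\text{so that}\quad G=A+L|x_1+x_2-t| .
\]
These formulas for $G$ hold on $\{|x|\le T+3\}$. Along $x_*(t)=te_1$ we have $G=A$, $\partial_1E=-A$ and $\partial_tE=0$. Hence $\J(x_*)=0$.

The times with $\operatorname{dist}(t,n^{-1}\Z)\ge1/(4n)$ form a set of measure $T/2+O(1/n)$. At such a time, every lattice site within distance $1$ of $x_*(t)$ has $G\ge A+L(4n)^{-p}$. So for large $n$ in the subsequence, every lattice path in $O$ satisfies
\[
\H_n\ge\frac T{4\beta_n}\exp\bigl(\beta_nL(4n)^{-p}\bigr)\ge\frac T4\,\beta_n .
\]

\emph{Case (d).} Since $\beta_n\to\infty$, there is a continuous non-decreasing function $\omega$ with $\omega(0)=0$ and $\omega(1/(2n))\ge\beta_n^{-1/2}$ for all $n$. Choose
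\[
E_0=-Ax_1-\int_0^{x_1}\omega\bigl(|u-\tfrac12|\bigr)\,du,\qquad x_*(0)=0,\qquad x_*(t)=\tfrac12e_1\quad(t>0).
\]
The straight path shows that $\Delta_0(0,\tfrac12e_1)\le E(0)-E(\tfrac12e_1)$. Since $\J\ge0$, we get $\J(x_*)=0$. For odd $n$, every lattice site within distance $1$ of $\tfrac12e_1$ has $G\ge A+\beta_n^{-1/2}$. Hence $\H_n\ge\tfrac T2\beta_n^{-1}e^{\sqrt{\beta_n}}$ for all lattice paths in $O$.
\end{proof}

These counterexamples are tuned to one value of $A$, as Theorem~\ref{thm:generic} requires. The next example shows that countability of $D$ cannot be dropped from that theorem. In the weak topology, an ordinary fold defeats the lower bound for a whole interval of thresholds.

\begin{example}\label{ex:fold}
Let $d=1$ and $\beta_n=n^3$, and take $E_0=-tx-\tfrac13(x-\tfrac12)^3$ in \eqref{cutoff}. Then $G=t+(x-\tfrac12)^2$ on $[-3,3]$. Fix any $A\in(0,T)$. Let $x_*(0)=0$, let $x_*=\tfrac12$ on $(0,A]$, and on $(A,T]$ let $x_*$ be a constant outside the support of $\chi$. Then $\J(x_*)<\infty$. We claim that, with $\Hl$ computed along odd $n$,
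\begin{equation}\label{fold}
\C(z)+\Hl(z)\ge\J(x_*)+A\qquad\text{whenever }\pi(z)=x_* .
\end{equation}

Let $s_-$ be the first parameter at which $\st=A$. On $[s_-,\sigma(A)]$ the position $\sx$ describes a closed loop based at $\tfrac12$. If this loop has length at least $1$, deleting it lowers $\C$ by at least $A$, by \eqref{chain}, and leaves $\pi(z)$ unchanged. Then \eqref{fold} follows from Lemma~\ref{lem:proj}.

Otherwise the loop stays in $[0,1]$. Choose $s_0<s_-$ such that $\sx\in(-\tfrac12,\tfrac32)$ on $[s_0,\sigma(A)]$, and note that $\st(s_0)<A$. It follows that for some $\delta>0$, all $z'$ near $z$ have $x_{\gamma'}\in[-1,2]$ a.e.\ on $(A-\delta,A)$. For odd $n$, the lattice sites in $[-1,2]$ have $G\ge A+1/(8n^2)$ during the time interval $(A-1/(8n^2),A)$. So $\H_n\ge e^{n/8}/(8n^5)$ near $z$, and $\Hl(z)=\infty$. This proves \eqref{fold}.

The image under $\pi$ of $\{\C+\Hl\le\J(x_*)+A/2\}$ is compact and does not contain $x_*$. It is therefore disjoint from some closed neighbourhood $F$ of $x_*$ for pointwise convergence. By Theorem~\ref{thm:exact}, along odd $n$,
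\[
\P(X^n\in F)\le\exp\bigl(-n\beta_n[\J(x_*)+A/2-o(1)]\bigr).
\]
This is incompatible with the lower bound with $\J$ on the interior of $F$.
\end{example}

\section{Discussion}\label{sec:discussion}

The answer to the question of the introduction has three parts.
\begin{itemize}
\item The process always selects $BV$ solutions. By the upper bound and the compactness of sublevel sets, the probability that $X^n$ lies outside a given weak neighbourhood of $\{\J=0\}$ is at most $e^{-cn\beta_n}$ for some $c>0$ and all large $n$. This needs no condition on $A$ or on the speed of $\beta_n$.
\item The cost of jumping is insensitive to the way in which the two limits are combined. Only the stability constraint feels the lattice, and it does so only on curves with $\Phi=A$.
\item On such curves the thermal tolerance $\beta_n^{-1}\log\beta_n$ competes with the rounding error. For smooth energies that error can be reduced to order $n^{-2}$ in one dimension. In higher dimensions two components of the force can reach the threshold together, and it may remain of order $n^{-1}$.
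\end{itemize}

The proofs of Theorem~\ref{thm:exact} and of Theorem~\ref{thm:generic}(a),(b) use only the positivity of the rates, their continuity in time, and the convergence \eqref{rates}. They therefore also cover subexponential prefactors, and rates in which $v\cdot\nabla E$ is replaced by a difference quotient.

Two things are not made explicit here. At an exceptional threshold, outside the ranges of Theorem~\ref{thm:ranges}, the subsequential rate functions are determined by the $\Gamma$-limits of $\H_n$, but we have no closed formula for these. Also, the exceptional thresholds are characterized through $\Phi$. Apart from the sufficient condition of Theorem~\ref{thm:ranges}(d), we give no pointwise test on $E$ that excludes them.

\begin{thebibliography}{AAPR}

\bibitem[AAPR]{AAPR} A.~Agazzi, L.~Andreis, R.~I.~A. Patterson and D.~R.~M. Renger, \emph{Large deviations for Markov jump processes with uniformly diminishing rates}, arXiv:2102.13040.

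\bibitem[Bak]{Bakhtin} Y.~Bakhtin, \emph{Noisy heteroclinic networks}, arXiv:0712.3952.

\bibitem[BP]{BP} G.~A. Bonaschi and M.~A. Peletier, \emph{Quadratic and rate-independent limits for a large-deviations functional}, arXiv:1409.4350.

\bibitem[BR]{BR} G.~A. Bonaschi and R.~Rossi, \emph{Generation via variational convergence of Balanced Viscosity solutions to rate-independent systems}, arXiv:1710.05339.

\bibitem[DZ]{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[EM]{EM} M.~A. Efendiev and A.~Mielke, \emph{On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal. 13 (2006), 151--167.

\bibitem[FK]{FK} J.~Feng and T.~G. Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

\bibitem[FW]{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

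\bibitem[Mar]{Mariani} M.~Mariani, \emph{A $\Gamma$-convergence approach to large deviations}, arXiv:1204.0640.

\bibitem[MRS]{MRS} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var. 18 (2012), 36--80.

\bibitem[PR]{PR} R.~I.~A. Patterson and D.~R.~M. Renger, \emph{Large deviations of jump process fluxes}, Math. Phys. Anal. Geom. 22 (2019).

\bibitem[Whi]{Whitt} W.~Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\end{thebibliography}

\end{document}
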